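\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{teor}[lemma]{\bf Theorem}
\newtheorem{cor}[lemma]{\bf Corollary}
\newtheorem{problem}[lemma]{\bf Problem}

\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\AGL}{{\operatorname{AGL}}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dl}{dl}

\title[]{The structure of finite groups with the Magnus Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{2mm}

\begin{abstract}
A group has the Magnus Property (MP) if any two elements with the same normal closure are conjugate or inverse-conjugate. Garonzi and Marion proved that the Frattini quotient of a finite MP group is a subdirect product of primitive groups from a list of eight. We determine exactly which subdirect products occur. We then describe the group itself: its nilpotent residual is complemented, has class at most $2$, and is a direct product of normal subgroups of six types. For groups with no quotient of order $3$ we obtain a necessary and sufficient condition in terms of a $2$-group. As a consequence, the question of whether finite MP groups have bounded derived length reduces to $2$-groups and $3$-groups.
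\end{abstract}

\maketitle

\section{Introduction}

For elements $x,y$ of a group $G$ we write $x^y=y^{-1}xy$, and $\langle x\rangle^G$ is the normal closure of $x$. We denote the derived subgroup, the Frattini subgroup and the derived length of $G$ by $G'$, $\Phi(G)$ and $\dl(G)$. The \emph{nilpotent residual} of a finite group is its smallest normal subgroup with nilpotent quotient. A group $H$ acts \emph{fixed-point-freely} on a group $N$ if $C_N(h)=1$ for every $1\neq h\in H$.

The group $G$ has the \emph{Magnus Property} (MP) if $\langle x\rangle^G=\langle y\rangle^G$ implies that $x$ is conjugate to $y$ or to $y^{-1}$. It has the \emph{Strong Magnus Property} (SMP) if the same hypothesis implies that $x$ is conjugate to $y$. The name refers to a theorem of Magnus on free groups \cite{Magnus30}. The main result on finite MP groups is the following, where $M(9)=\F_3^2\rtimes Q_8$ with $Q_8\leqslant \GL(2,3)$.

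\begin{teor}[Garonzi and Marion {\cite[Theorem 1.2]{GM}}]\label{GMthm}
The finite primitive MP groups are $C_2$, $C_3$, $S_3$, $A_4$, $\AGL(1,5)$, $C_7\rtimes C_3$, $\AGL(1,7)$ and $M(9)$, and those which are SMP are $C_2$, $S_3$ and $M(9)$. If $G\neq 1$ is a finite MP group, then $G/\Phi(G)$ is a subdirect product of groups in this list.
\end{teor}

This theorem does not say which subdirect products occur, and it does not describe $G$ itself. In \cite[Propositions 1.6 and 1.7]{GM} the first point is settled for direct products of primitive groups and for crown-based powers of a single one. Subsequently Marion and Zalesskii \cite{MZ} studied profinite MP groups, and Jindal and Maheshwary \cite{JM} extended the classification of the primitive groups, and the bound $2$ on the Fitting height, to a wider class. The finite SMP groups have an older history: they are the CM-groups of Zhmud', whose structure is investigated in \cite{Z67,Z77}; see also \cite[Chapter 9]{BZ} and \cite[Section 4]{BL}. We make no claim of novelty for the specialization of our results to SMP groups.

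For $q\in\{3,4,5,7\}$ let $K_q=\F_q^{\ast}$, acting on $U_q=\F_q$, and let $K_9=Q_8$, acting on $U_9=\F_3^2$. In each case $K_q$ contains the scalar $-1$ and permutes the nonzero elements of $U_q$ regularly. For $k\geqslant 1$ put
$$F(q,k)=U_q^k\rtimes K_q,$$
with the diagonal action. For $q=3,4,5,7,9$ these are the crown-based powers of $S_3$, $A_4$, $\AGL(1,5)$, $\AGL(1,7)$, $M(9)$ respectively. If $q\in\{3,5,7\}$, the Legendre symbol on $K_q$ defines a homomorphism $F(q,k)\to\{\pm1\}$. Given a direct product $F$ of such groups, we write $F^+$ for the kernel of the product of these homomorphisms. Our first theorem gives the exact list of Frattini quotients. Empty direct products are allowed unless stated otherwise.

\begin{teor}\label{main1}
For a finite group $X$ the following are equivalent.
\begin{enumerate}
\item $X\cong G/\Phi(G)$ for some finite MP group $G$.
\item $X$ is MP and $\Phi(X)=1$.
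\item $X\cong A\times B$, where $A$ is a direct product of groups of the form $C_2$, $M(9)$, $F(3,k)$, and $B$ is one of the following:
\begin{enumerate}
\item a direct product of groups of the form $F(5,k)$;
\item a direct product of groups of the form $C_3$, $F(4,k)$, $F(7,k)$;
\item $\bigl(F(q_1,k_1)\times\cdots\times F(q_n,k_n)\bigr)^+$, where $n\geqslant1$, the $q_j$ all lie in $\{3,5\}$ or all lie in $\{3,7\}$, the number of $j$ with $q_j\neq5$ is odd, and $(n,q_1)\neq(1,3)$.
\end{enumerate}
\end{enumerate}
Such a group $X$ is SMP if and only if $B=1$.
\end{teor}

The smallest groups in family (c) are $C_7\rtimes C_3$ and $(S_3\times\AGL(1,5))^+\cong C_{15}\rtimes C_4$.

Our second theorem concerns $G$ itself. Recall that a $p$-group $P$ of class $2$ is \emph{semi-extraspecial} if $\{[x,y]:y\in P\}=P'$ for every $x\in P\setminus P'$. If $D$ is a finite nilpotent group, $D_p$ and $D_{p'}$ are its Sylow $p$-subgroup and its Hall $p'$-subgroup.

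\begin{teor}\label{main2}
Let $G$ be a finite MP group with nilpotent residual $R$. Then $G=R\rtimes D$, where $D=D_2\times D_3$ is a nilpotent MP group, and $R=R_1\times\cdots\times R_n$, where each $R_i$ is a nontrivial normal $p_i$-subgroup of $G$ for some prime $p_i$. The group $H_i=D_{p_i'}/C_{D_{p_i'}}(R_i)$ acts fixed-point-freely on $R_i$, and one of the following holds.
\begin{center}
\begin{tabular}{c|c|p{8.3cm}}
$p_i$ & $H_i$ & $R_i$\\ \hline
$2$ & $C_3$ & of class at most $2$\\
$3$ & $C_2$ & abelian\\
$3$ & $Q_8$ & abelian, and its $G$-invariant subgroups form a chain\\
$5$ & $C_4$ & elementary abelian, with $H_i$ acting by scalars\\
$7$ & $C_6$ & elementary abelian, with $H_i$ acting by scalars\\
$7$ & $C_3$ & elementary abelian or semi-extraspecial of exponent $7$, with $H_i$ acting by scalars on $R_i/R_i'$
\end{tabular}
\end{center}
Distinct factors belonging to the same prime $p$ have distinct centralizers in $D_{p'}$. If $G$ has no quotient of order $3$, then $R$ is a product of minimal normal subgroups of $G$.
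\end{teor}

In particular $R$ has class at most $2$. We show in Section \ref{s:cons} that class $2$ occurs for both $p_i=2$ and $p_i=7$, and that the hypothesis of the last assertion cannot be omitted.

When $R$ is a product of minimal normal subgroups, Theorem \ref{main2} has a converse. Let $D$ be a finite nilpotent group and $I$ a finite set. For each $i\in I$ choose $q_i\in\{3,4,5,7,9\}$, an integer $k_i\geqslant1$, with $k_i=1$ if $q_i=9$, and a homomorphism $\varphi_i:D\to K_{q_i}$. We require $\varphi_i$ to be surjective, except that an image of order $3$ is allowed when $q_i=7$. Let $V_i$ be $U_{q_i}$ regarded as a $D$-module through $\varphi_i$, and assume that the $V_i$ are pairwise non-isomorphic. We call
$$G=V\rtimes D,\qquad V=\bigoplus_{i\in I}V_i^{k_i},$$
a \emph{standard group}. For $T\subseteq I$ write $K(T)=\prod_{i\in T}K_{q_i}$ and $\varphi_T=(\varphi_i)_{i\in T}:D\to K(T)$. For $d\in D$ put $T(d)=\{i\in I:\varphi_i(d)=1\}$ and
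$$E(d)=\{\eta\,\varphi_{T(d)}(g)\ :\ g\in D,\ \eta\in\{\pm1\},\ d^g=d^{\eta}\}\subseteq K(T(d)),$$
where $\eta$ multiplies every coordinate.

\begin{teor}\label{main3}
A standard group is MP if and only if $D$ is MP and $E(d)=K(T(d))$ for every $d\in D$. It is SMP if and only if $D$ is SMP and $\varphi_{T(d)}(C_D(d))=K(T(d))$ for every $d\in D$.

Every finite MP group whose nilpotent residual is a product of minimal normal subgroups is standard. In particular, every finite MP group with no quotient of order $3$ is standard, with $D$ a $2$-group.
\end{teor}

For the primes $5$ and $7$ these results have the following consequences.

\begin{cor}\label{c:57}
Let $G$ be a finite MP group.
\begin{enumerate}
\item If $5$ divides $|G|$, then $7$ does not divide $|G|$, and $G$ is standard with $D$ a $2$-group.
\item If $G$ has a quotient $C_7\rtimes C_3$, which is the case if its Sylow $7$-subgroup is nonabelian, then $G\cong(P\rtimes C_3)\times A$. Here $A$ is SMP, $P\neq1$ is an elementary abelian $7$-group or is semi-extraspecial of exponent $7$, and $C_3$ acts faithfully by scalars on $P/P'$. Conversely, all these groups are MP.
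\item If $|G|$ is odd, then $G$ is a $3$-group or one of the groups $P\rtimes C_3$ in (2).
\end{enumerate}
\end{cor}

Garonzi and Marion asked whether finite MP groups have bounded derived length \cite[Problem 1.10]{GM}. We reduce this question to groups of prime power order.

\begin{cor}\label{c:dl}
Let $G$ be a finite MP group with nilpotent residual $R$. Then $\dl(G)\leqslant\dl(G/R)+2$, and equality can hold. If $G$ has no quotient of order $3$, then $\dl(G)\leqslant\max\{3,\dl(G/R)\}$. Hence finite MP groups have bounded derived length if and only if finite MP $2$-groups and finite MP $3$-groups do.
\end{cor}

Our results stop short of a classification of all finite MP groups. We do not determine the MP $2$-groups and $3$-groups, nor all the possible actions of $D_p$ on the factors $R_i$ with $p_i=p\in\{2,3\}$. In particular we have not been able to settle the following problem, which is close to a question on GVZ-groups discussed in \cite[Sections 3 and 4]{BL}.

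\begin{problem}
For $p\in\{2,3\}$, is the derived length of finite MP $p$-groups bounded?
\end{problem}

The article is organized as follows. Section \ref{s:gen} collects some general facts. We prove Theorem \ref{main2} in Section \ref{s:res}, Theorem \ref{main3} in Section \ref{s:std}, and Theorem \ref{main1} in Section \ref{s:frat}. Section \ref{s:cons} contains the examples and the proofs of the two corollaries.

\section{General properties of MP groups}\label{s:gen}

Besides Theorem \ref{GMthm} we need the following known facts. Items (1) and (2) go back to \cite{KMP}. For all four see \cite[Section 1, Lemma 2.2 and Proposition 4.2]{GM}.

\begin{lemma}\label{l:known}
The following hold for finite groups.
\begin{enumerate}
\item Quotients of (S)MP groups are (S)MP.
\item An abelian group is MP if and only if its exponent divides $4$ or $6$.
\item An MP group is solvable of Fitting height at most $2$, and a nilpotent MP group is a $\{2,3\}$-group.
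\item If $A$ is SMP and $B$ is (S)MP, then $A\times B$ is (S)MP.
\end{enumerate}
\end{lemma}

We use item (1), the Jordan--H\"older theorem for chief series and the standard facts on coprime action without further comment. In particular, an automorphism of coprime order with no nontrivial fixed points has none on any invariant section. It is trivial if it is trivial on every factor of an invariant series.

The argument in the next lemma appears in \cite[Section 4]{GM}.

\begin{lemma}\label{l:frob}
Let $G=N\rtimes H$ be finite, where $H$ is MP and acts fixed-point-freely on $N$. If any two elements of $N$ with the same normal closure in $G$ are conjugate or inverse-conjugate in $G$, then $G$ is MP.
\end{lemma}

\begin{proof}
Let $x,y$ have the same normal closure. Either both lie in $N$, and we are done, or neither does. Every element outside $N$ is conjugate to an element of $H$, so we may assume $x,y\in H$. They then have the same normal closure in $H\cong G/N$, which is MP.
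\end{proof}

\begin{lemma}\label{l:count}
Let $U,W$ be distinct minimal normal subgroups of a finite MP group $G$.
\begin{enumerate}
\item If $|U|=|W|=p\in\{5,7\}$ and $C_G(U)\leqslant C_G(W)$, then $U$ and $W$ are $G$-isomorphic.
\item It is impossible that $|U|=|W|=9$, $C_G(U)=C_G(W)$ and $G/C_G(U)\cong Q_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the conjugacy classes contained in $U\times W$ have size at most $m=|G:C_G(U)|$. So $U\times W$ is the normal closure of at most $2m$ of its elements.

In (1) we have $m\leqslant p-1$. If $U$ and $W$ were not $G$-isomorphic, then each of the $(p-1)^2>2(p-1)$ elements with both coordinates nontrivial would have normal closure $U\times W$.

In (2) both $U$ and $W$ are isomorphic to the unique faithful irreducible $\F_3Q_8$-module, on which $Q_8$ spans the full matrix algebra. Hence each of the $48>16$ ordered pairs of linearly independent vectors has normal closure $U\times W$.
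\end{proof}

\section{The nilpotent residual}\label{s:res}

We first treat one prime at a time. In Lemmas \ref{l:fpf}--\ref{l:anti} and Proposition \ref{p:dec}, $G=P\rtimes Q$ is a finite MP group, $P$ is a $p$-group and $Q$ is a nilpotent $p'$-group. The nilpotent residual of $G$ is then $[P,Q]$. By a \emph{$P$-factor} we mean a chief factor of $G$ lying below $P$. Such a factor is centralized by $P$, so it is an irreducible $\F_pQ$-module.

For $x\in Q$ define the normal subgroup $P_x=P\cap\langle x\rangle^G$ of $G$.

\begin{lemma}\label{l:fpf}
Every $x\in Q$ centralizes $P/P_x$ and satisfies $C_{P_x}(x)=1$.
\end{lemma}

\begin{proof}
Clearly $[P,x]\leqslant P_x$. Let $u\in C_{P_x}(x)$. Then $ux\in\langle x\rangle^G$. Also $x$ is a power of $ux$, because $u$ and $x$ commute and have coprime orders. So $ux$ and $x$ have the same normal closure. Since $G$ is MP they have the same order, and thus $u=1$.
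\end{proof}

\begin{lemma}\label{l:chief}
Let $U$ be a noncentral $P$-factor and let $H=Q/C_Q(U)$. Then $H$ acts fixed-point-freely on $U$, and $(|U|,H)$ is one of
$$(4,C_3),\quad(3,C_2),\quad(9,Q_8),\quad(5,C_4),\quad(7,C_6),\quad(7,C_3).$$
\end{lemma}

\begin{proof}
Let $x\in Q$. The factor $U$ is $G$-isomorphic to a $P$-factor lying either below or above $P_x$. By Lemma \ref{l:fpf}, $x$ has no nontrivial fixed point on $U$ in the first case, and centralizes $U$ in the second. So $H$ acts fixed-point-freely. As $U$ is a minimal normal subgroup of a quotient of $G$, any two of its nontrivial elements are conjugate or inverse-conjugate under $H$. Moreover $H$ is a quotient of $G$. By Lemma \ref{l:frob} the primitive group $U\rtimes H$ is MP, and Theorem \ref{GMthm} gives the list.
\end{proof}

Let $\mathcal L$ be the set of subgroups $C_Q(U)$, where $U$ runs over the noncentral $P$-factors.

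\begin{lemma}\label{l:anti}
No member of $\mathcal L$ is properly contained in another.
\end{lemma}

\begin{proof}
We first show that each $L=C_Q(U)\in\mathcal L$ is the kernel of $Q$ on some irreducible summand of $P/\Phi(P)$. Let $N=\prod_{x\in L}P_x$. Every $P$-factor below $N$ is $G$-isomorphic to one below some $P_x$ with $x\in L$, so it is not centralized by $L$. Hence $U$ is $G$-isomorphic to a $P$-factor above $N$. As $L$ centralizes $\overline P=P/N$, the group $Q/L$ acts faithfully on $\overline P$, and therefore on $\overline P/\Phi(\overline P)$.

If $Q/L$ is not $C_6$, it has a unique minimal normal subgroup, so it is faithful on some irreducible summand. If $Q/L\cong C_6$, then $p=7$, and we choose a summand on which the involution acts nontrivially. By Lemma \ref{l:chief} this summand is faithful. Since $\overline P/\Phi(\overline P)$ is a quotient of the semisimple module $P/\Phi(P)$, the claim follows.

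Now suppose that $L<M$ with $L,M\in\mathcal L$. Let $U$ and $W$ be irreducible summands of $P/\Phi(P)$ with kernels $L$ and $M$. By Lemma \ref{l:chief}, $(p,Q/L,Q/M)$ is $(7,C_6,C_3)$ or $(3,Q_8,C_2)$. The first case contradicts Lemma \ref{l:count}(1), applied to $G/\Phi(P)$.

In the second case $G$ has the quotient $W\rtimes Q/L\cong C_3\rtimes Q_8$. This group has a cyclic subgroup of order $12$ and index $2$, inverted by every element outside it. The four generators of this subgroup have the same normal closure, but each is conjugate only to itself and its inverse. This contradicts the Magnus Property.
\end{proof}

\begin{prop}\label{p:dec}
We have $[P,Q]=\prod_{L\in\mathcal L}R_L$, a direct product of nontrivial normal subgroups of $G$, where $L$ centralizes $R_L$ and $Q/L$ acts fixed-point-freely on $R_L$. In particular no $P$-factor below $[P,Q]$ is central.
\end{prop}

\begin{proof}
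For $L\in\mathcal L$ define
$$R_L=\bigcap_{x\in Q\setminus L}P_x .$$
Let $U$ be a $P$-factor below $R_L$. By Lemma \ref{l:fpf} no element of $Q\setminus L$ centralizes $U$. So $U$ is noncentral and $C_Q(U)\leqslant L$, and Lemma \ref{l:anti} gives $C_Q(U)=L$.

Next let $U$ be a $P$-factor above $R_L$. The group $P/R_L$ embeds $G$-equivariantly in the direct product of the groups $P/P_x$ with $x\in Q\setminus L$. So $U$ is $G$-isomorphic to a $P$-factor above one of these $P_x$, and is centralized by $x$. Hence $C_Q(U)\neq L$.

Thus, in a chief series through $R_L$ and $P$, the $P$-factors with kernel $L$ are exactly those below $R_L$. It follows that $R_L\neq1$, that $L$ centralizes $R_L$, and that $Q/L$ acts fixed-point-freely on $R_L$. Subgroups $R_L$ with different $L$ have no chief factor in common, so their product $R^\ast$ is direct. All $P$-factors above $R^\ast$ are central and none below $R^\ast$ is. Therefore $Q$ centralizes $P/R^\ast$ and $[R^\ast,Q]=R^\ast$, which gives $R^\ast=[P,Q]$.
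\end{proof}

We recall that a finite group with an automorphism of order $2$ without nontrivial fixed points is abelian. A finite group with such an automorphism of order $3$ is nilpotent of class at most $2$, by results of Burnside and Neumann \cite{N}.

\begin{lemma}\label{l:odd}
Let $G=P\rtimes H$ be a finite MP group, where $P\neq1$ is a $p$-group, $H$ acts fixed-point-freely on $P$, and $(p,H)$ is one of $(3,C_2)$, $(3,Q_8)$, $(5,C_4)$, $(7,C_6)$, $(7,C_3)$.
\begin{enumerate}
\item $P/P'$ is elementary abelian, and $H$ acts on it by scalars if $p\in\{5,7\}$.
\item If $P$ is nonabelian, then $(p,H)=(7,C_3)$ and $P$ is semi-extraspecial of exponent $7$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $P$ is abelian. Suppose that $x\in P$ has order $p^2$. Then $x^{1+p}$ is conjugate to $x$ or to $x^{-1}$, so some element of $H$ raises $x$ to the power $\pm(1+p)$. As $p$ is odd, this automorphism of $\langle x\rangle$ has order divisible by $p$, which is impossible. So $P$ is elementary abelian. If $p\in\{5,7\}$, then $P$ is a direct sum of faithful one-dimensional $H$-modules, and these are isomorphic by Lemma \ref{l:count}(1).

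Now let $P$ be nonabelian. Then $H$ has no involution, so $(p,H)=(7,C_3)$ and $P$ has class $2$. By (1), a generator $t$ of $H$ acts on $P/P'$ as a scalar $\alpha\in\{2,4\}$. Hence $P'$ is elementary abelian and $t$ acts on it as $\alpha^2\neq\alpha$. For $x\in P$ we have $x^t\in x^\alpha P'$, so $(x^7)^t=(x^7)^\alpha$. Since $x^7\in P'$, this forces $x^7=1$.

Finally let $x\in P\setminus P'$. The set $N=\{[x,y]:y\in P\}$ is a subgroup of $P'$, and therefore is normal in $G$. Suppose that $N\neq P'$. Then $t$ has both eigenvalues $\alpha$ and $\alpha^2$ on the center of $P/N$, because this center contains $xN$ and $P'/N$. The corresponding eigenvectors generate two minimal normal subgroups of $G/N$ that contradict Lemma \ref{l:count}(1). So $N=P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{l:known}(3), $R$ is nilpotent. Let $p$ be a prime dividing $|R|$. The group $G/O_{p'}(R)$ has a normal Sylow $p$-subgroup with a nilpotent complement, and its nilpotent residual is $G$-isomorphic to $O_p(R)$. Applying Proposition \ref{p:dec} for each $p$, we obtain a decomposition $R=R_1\times\cdots\times R_n$ into normal subgroups of $G$, and we see that no chief factor of $G$ below $R$ is central. All chief factors above $R$ are central.

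Let $D$ be a system normalizer of $G$. By a theorem of Hall, $D$ covers the central chief factors and avoids the others \cite[Chapter I, Section 5]{DH}. Hence $G=R\rtimes D$. The group $D\cong G/R$ is nilpotent and MP, so $D=D_2\times D_3$. For each $p$, the image of $D_{p'}$ in $G/O_{p'}(R)$ can serve as the complement $Q$. So Proposition \ref{p:dec} and Lemma \ref{l:chief} show that $H_i$ acts fixed-point-freely on $R_i$, that $(p_i,H_i)$ is one of the pairs in the table, and that the centralizers are distinct as stated.

If $|H_i|$ is even then $R_i$ is abelian. Otherwise $H_i\cong C_3$ and $R_i$ has class at most $2$. Suppose that $H_i\cong Q_8$ and that $R_i$ has two incomparable $G$-invariant subgroups. Modulo their intersection, they contain two distinct minimal normal subgroups of order $9$, with the same centralizer and with $Q_8$ as the induced group. This contradicts Lemma \ref{l:count}(2).

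If $D_{p_i}=1$, then $R_i\rtimes H_i$ is a quotient of $G$. This always happens for $p_i\in\{5,7\}$, so Lemma \ref{l:odd} gives the last three rows of the table.

Finally suppose that $G$ has no quotient of order $3$. Then $D_3=1$, so every $H_i$ is a $2$-group, every $p_i$ is odd, and $D_{p_i}=1$. By Lemma \ref{l:odd} each $R_i$ is elementary abelian, and by Maschke's theorem it is a product of minimal normal subgroups of $G$.
\end{proof}

\section{Standard groups}\label{s:std}

We write $V$ additively, and for $T\subseteq I$ we put $V(T)=\bigoplus_{i\in T}V_i^{k_i}$. The group $K(T)$ acts on $V(T)$ coordinatewise.

\begin{proof}[Proof of Theorem \ref{main3}]
Let $G=V\rtimes D$ be standard. Fix $d\in D$, and let $T=T(d)$ and $S=I\setminus T$. Then $d$ centralizes $V(T)$ and has no nonzero fixed point on $V(S)$. So every element of the coset $Vd$ is conjugate to some $vd$ with $v\in V(T)$. We call such an element \emph{reduced}.

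We first compute $N=\langle vd\rangle^G$ for a reduced element $vd$. It contains $[V(S),d]=V(S)$. Modulo $V(S)$, the normal closure of $d$ is $\langle d\rangle^D$, and the chief factors of $G$ below it are central. On the other hand, no chief factor below $\langle v\rangle^G$ is central. The images of $\langle v\rangle^G$ and $\langle d\rangle^G$ in $G/N$ coincide, so they are trivial. Therefore
$$N=\bigl(V(S)\oplus\langle v\rangle^G\bigr)\rtimes\langle d\rangle^D .$$

Since the $V_i$ are pairwise non-isomorphic, $\langle v\rangle^G$ is the direct sum of the submodules generated by the components $v_i\in V_i^{k_i}$ of $v$. If $v_i\neq0$, the submodule it generates is irreducible, and its nonzero elements form the orbit of $v_i$ under $K_{q_i}$. Indeed, for $q_i\neq9$ the image of $\varphi_i$ generates the ring $\F_{q_i}$, and for $q_i=9$ we have $k_i=1$. This proves the following statement.

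\begin{enumerate}
\item[(i)] Reduced elements $vd$ and $wd'$ have the same normal closure if and only if $\langle d\rangle^D=\langle d'\rangle^D$, so that $T(d)=T(d')$, and $w$ lies in the $K(T(d))$-orbit of $v$.
\end{enumerate}

Next let $vd$ and $wd$ be reduced, and let $u\in V$, $g\in D$, $\eta\in\{\pm1\}$. We have $(wd)^\eta=(\eta w)d^\eta$, while $(vd)^{ug}\equiv v^gd^g$ modulo $V(S)$, with equality if $u=0$. This gives a second statement.

\begin{enumerate}
\item[(ii)] The element $vd$ is conjugate to $(wd)^\eta$ if and only if there is $g\in D$ with $d^g=d^\eta$ and $w=\eta v^g$.
\end{enumerate}

Suppose that $G$ is MP. Then so is $D$. Given $d$, choose $v\in V(T(d))$ with all components nonzero, so that $K(T(d))$ acts regularly on the orbit of $v$. By (i) and (ii), every element of this orbit is the image of $v$ under an element of $E(d)$. Hence $E(d)=K(T(d))$.

Conversely, assume that $D$ is MP and that $E(d)=K(T(d))$ for all $d$. Let $vd$ and $wd'$ be reduced elements with the same normal closure. Replacing $wd'$ by a $D$-conjugate of itself or of its inverse, we may assume that $d'=d$. Then (i) and (ii) show that $vd$ is conjugate to $wd$ or to its inverse. So $G$ is MP. The same argument with $\eta=1$ throughout proves the criterion for SMP groups.

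Now let $G=R\rtimes D$ be as in Theorem \ref{main2}, and assume that $R$ is a product of minimal normal subgroups. Then $R$ is abelian. Write it as $\bigoplus V_i^{k_i}$, with the $V_i$ irreducible and pairwise non-isomorphic. By Lemma \ref{l:chief}, $V_i$ can be identified with some $U_{q_i}$ so that $D$ induces on it either $K_{q_i}$ or, if $q_i=7$, the subgroup of order $3$. By Lemma \ref{l:count}(2), $k_i=1$ when $q_i=9$. So $G$ is standard. The last assertion follows from Theorem \ref{main2}.
\end{proof}

\section{Frattini quotients}\label{s:frat}

We use the following results of Gasch\"utz \cite[Chapter A, Section 10]{DH}. If $X$ is finite and $\Phi(X)=1$, then the Fitting subgroup of $X$ is a product of abelian minimal normal subgroups, and every abelian normal subgroup of $X$ is complemented.

\begin{proof}[Proof of Theorem \ref{main1}]
Statements (1) and (2) are equivalent, because $G/\Phi(G)$ has trivial Frattini subgroup and is MP whenever $G$ is.

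Assume (2). The nilpotent residual of $X$ lies in the Fitting subgroup, so it is a product of minimal normal subgroups. By Theorem \ref{main3}, $X=V\rtimes D$ is standard. Let $Z=C_D(V)$. This is a nilpotent normal subgroup of $X$, so it too is a product of minimal normal subgroups. These centralize $V$ and lie in the nilpotent group $D$, so they are central. Thus $Z\cong C_2^a\times C_3^b$ and $X=Z\times X_0$ for some $X_0$. As $V\leqslant X'\leqslant X_0$, we get $D=Z\times H$ with $H=D\cap X_0$.

We identify $H$ with its image in $K=K(I)$ under $\varphi_I$. Let $\varepsilon\in K$ be the element with all coordinates equal to $-1$. The condition $E(1)=K$ of Theorem \ref{main3} reads
$$K=H\cup\varepsilon H .$$

Suppose first that $H=K$. Then $X=Z\times\prod_{i\in I}F(q_i,k_i)$. The group $D=Z\times K$ is MP, so it has no quotient $C_3\times C_4$. Hence, if some $q_i$ equals $5$, then $b=0$ and no $q_i$ equals $4$ or $7$. So $X$ is as in (a) or (b).

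Suppose now that $H\neq K$, so that $K=H\times\langle\varepsilon\rangle$. Let $\theta:K\to\{\pm1\}$ be the homomorphism with kernel $H$. Let $\theta_i$ and $\theta_T$ be its restrictions to $K_{q_i}$ and $K(T)$, and put $J=\{i\in I:\theta_i\neq1\}$. Note that $\theta(\varepsilon)=-1$, and that $q_i\neq4$ for $i\in J$.

We claim that $q_i\neq9$ for $i\in J$. Otherwise let $d\in K_{q_i}\cong Q_8$ generate the kernel of $\theta_i$. Then $d\in H$, and $T=T(d)$ equals $I\setminus\{i\}$. If $g\in D$ and $d^g=d^\eta$, then $\theta_i(\varphi_i(g))=\eta$, because the elements of $Q_8$ outside $\langle d\rangle$ invert $d$. Since $\varphi_I(g)\in H$, it follows that $\theta_T(\varphi_T(g))=\eta$. Also $\theta_i(-1)=1$, so $\theta_T$ takes the value $-1$ on $(-1,\ldots,-1)$. Therefore
$$\theta_T(\eta\,\varphi_T(g))=\eta^2=1 .$$
So $E(d)$ lies in the kernel of the nontrivial homomorphism $\theta_T$, contrary to Theorem \ref{main3}. This proves the claim.

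Thus for $i\in J$ we have $q_i\in\{3,5,7\}$, and $\theta_i$ is the Legendre symbol. Consequently $X=A\times B$ with
$$A=Z\times\prod_{i\notin J}F(q_i,k_i),\qquad B=\Bigl(\prod_{i\in J}F(q_i,k_i)\Bigr)^+ .$$
The equality $\theta(\varepsilon)=-1$ says that the number of $i\in J$ with $q_i\neq5$ is odd. The group $K\cong H\times C_2$ is MP by Lemma \ref{l:known}(4), so it has no quotient $C_3\times C_4$. Hence $5$ and $7$ do not both occur among the $q_i$. If $J=\{i\}$, then $q_i\neq3$ because $\varphi_i$ is nontrivial. So $B$ is as in (c).

It remains to identify $A$. Let $d\in Z\times K(I\setminus J)$. Then $T=T(d)$ contains $J$, so $\varphi_T(D)$ lies in the kernel of $\theta_T\neq1$. As $E(d)=K(T)$, the sign $\eta=-1$ must occur in the definition of $E(d)$. Thus every element of the direct factor $Z\times K(I\setminus J)$ of $D$ is conjugate to its inverse. This forces $b=0$ and $q_i\in\{3,9\}$ for $i\notin J$. We have proved that (2) implies (3).

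Conversely, let $X=A\times B$ be as in (3). Consider first a direct product
$$Z\times\prod_{i\in I}F(q_i,k_i),$$
where $Z\cong C_2^a\times C_3^b$ and $k_i=1$ whenever $q_i=9$. It is standard with $D=Z\times K(I)$, and $K(T(d))\leqslant C_D(d)$ for all $d\in D$. By Theorem \ref{main3} it is (S)MP if and only if $D$ is. The group $Q_8$ is SMP, being a quotient of $M(9)$. So Lemma \ref{l:known} shows that $A$ is SMP, and that $B$ is MP in cases (a) and (b).

In case (c) write $B=V\rtimes H$, where $H$ has index $2$ in the abelian group $K=K(I)$ and $I=\{1,\ldots,n\}$. Every Legendre symbol is nontrivial, so $H$ projects onto $K(T)$ for every proper subset $T$ of $I$. It follows that $B$ is standard. Indeed, if $n=1$ then $q_1=7$ and $|H|=3$. If $n=2$ then $\{q_1,q_2\}=\{3,5\}$. If $n\geqslant3$ then $H$ projects onto the product of any two factors, so the modules are pairwise non-isomorphic.

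The exponent of $H$ divides $4$ or $6$, so $H$ is MP. The parity condition gives $\varepsilon\notin H$, whence $E(1)=H\cup\varepsilon H=K$. For $d\neq1$ the set $T(d)$ is proper, so $E(d)=K(T(d))$. Thus $B$ is MP by Theorem \ref{main3}.

In all cases $X$ is MP by Lemma \ref{l:known}(4). Moreover $X$ has the form $Z\times(V\rtimes H)$, with $Z$ abelian of squarefree exponent and $V$ a faithful semisimple $H$-module. So $X$ is a subdirect product of groups of prime order and of primitive groups $U\rtimes H/C_H(U)$, with $U$ an irreducible summand of $V$. Hence $\Phi(X)=1$, and (2) holds.

Finally, $X$ is SMP if $B=1$. If $B\neq1$, then in cases (a) and (b) it has a quotient $C_4$ or $C_3$. In case (c), an element of $V$ with all components nonzero is not conjugate to its inverse, since $\varepsilon\notin H$. So $X$ is not SMP.
\end{proof}

\section{Examples and consequences}\label{s:cons}

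The following groups show that Theorem \ref{main2} is sharp in the respects mentioned in the introduction.

\begin{prop}\label{p:ex}
The following groups are MP.
\begin{enumerate}
\item $P\rtimes C_3$, where $P$ is an elementary abelian $7$-group or is semi-extraspecial of exponent $7$, and $C_3$ acts faithfully by scalars on $P/P'$.
\item $P\rtimes C_3$, where $P$ is the group of upper unitriangular $3\times3$ matrices over $\F_4$, and a generator of $C_3$ multiplies the two superdiagonal entries by $\omega$ and the corner entry by $\omega^2$, with $\omega\in\F_4\setminus\F_2$.
\item $\AGL(1,\Lambda)=\Lambda\rtimes\Lambda^\times$, where $\Lambda$ is a finite commutative local ring with residue field $\F_3$ or $\F_4$ whose unit group is MP.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2) the action of $C_3$ is fixed-point-free, so by Lemma \ref{l:frob} we need only consider elements of $P$. If $x\in P\setminus P'$, then its $P$-class is $xP'$.

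In (1) the normal closure of such an $x$ is $\langle x\rangle P'$. The six nontrivial cosets of $P'$ in it form two $C_3$-orbits, which are interchanged by inversion. If $1\neq x\in P'$, its normal closure is $\langle x\rangle$, and the same remark applies to its six generators.

In (2) the normal closure of $x\in P\setminus P'$ is the preimage of a line of $P/P'\cong\F_4^2$. The three nontrivial cosets of $P'$ in it are permuted transitively by $C_3$, as are the three nontrivial elements of $P'$.

In (3) write $(u,a)$ for the map $z\mapsto uz+a$. Its conjugates are the maps $(u,b)$ with $b\in\Lambda^\times a+(u-1)\Lambda$. There is a unit $c$ such that $c-1$ is a unit, and $\Lambda$ is additively generated by its units. It follows that the normal closure of $(u,a)$ consists of the maps $(u^j,b)$ with $j\in\mathbb Z$ and $b\in a\Lambda+(u-1)\Lambda$. Suppose that $(u',a')$ has the same normal closure. Since $\Lambda^\times$ is MP, after inverting $(u',a')$ if necessary we have $u'=u$. Then $a$ and $a'$ generate the same ideal modulo $(u-1)\Lambda$. As $\Lambda$ is local, $a'\in\Lambda^\times a+(u-1)\Lambda$, so the two elements are conjugate.
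\end{proof}

The action in (1) exists for every such $P$. To see this, view $P$ as a Lie algebra over $\F_7$ through the Baer correspondence, and multiply a complement of $P'$ by $2$ and $P'$ by $4$. In (1) and (2) the nilpotent residual is $P$, so class $2$ occurs for both primes.

In (3) the nilpotent residual is $\Lambda$, and it is a product of minimal normal subgroups only if $\Lambda$ is a field. One may take $\Lambda$ to be $\mathbb Z/9\mathbb Z$, $\F_3[t_1,\ldots,t_m]/(t_1^3,\ldots,t_m^3)$ or $\F_4[t_1,\ldots,t_m]/(t_1^2,\ldots,t_m^2)$, whose unit groups have exponent $6$. The last two families show that the socle series of $R$, as a $G$-module, can be arbitrarily long.

\begin{proof}[Proof of Corollary \ref{c:57}]
Let $X=G/\Phi(G)$. The groups $G$ and $X$ have the same prime divisors. Moreover $G/G'$ and $X/X'$ have Sylow $3$-subgroups of the same rank.

If $5$ divides $|X|$, then by Theorem \ref{main1} the order of $X$ is prime to $7$ and $X/X'$ is a $2$-group. So $G$ has no quotient of order $3$, and (1) follows from Theorem \ref{main3}.

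For (2) we use the notation of Theorem \ref{main2}. If the Sylow $7$-subgroup is nonabelian, then some $R_i$ is as in the last row of the table, and $G$ has a quotient $C_7\rtimes C_3$. Assume now that $G$ has such a quotient. Then so does $X$, and Theorem \ref{main1} gives $X\cong A_0\times F(7,k)^+$ with $A_0$ SMP. Hence $G/G'\cong D/D'$ has a nontrivial cyclic Sylow $3$-subgroup. So $D_3$ is cyclic and MP, say $D_3=\langle t\rangle\cong C_3$.

If $M$ is maximal among the proper $G$-invariant subgroups of $R_i$, then the chief factor $R_i/M$ is complemented, so it is $G$-isomorphic to a chief factor of $X$. The noncentral chief factors of $X$ are either $3$-groups, or have order $7$ and share one centralizer, of index $3$. It follows from Theorem \ref{main2} that $R=P\times W$, where $W$ is an abelian $3$-group and $P$ is a single factor as in the last row of the table. In particular $D_2$ centralizes $P$.

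Let $u\in P$ generate a minimal normal subgroup of $G$, and let $w\in W$. The elements $uw$ and $uw^t$ both have normal closure $\langle u\rangle\times\langle w\rangle^G$. Since $R$ centralizes $u$ and $w$, there are $g\in D$ and $\eta=\pm1$ with $u^g=u^\eta$ and $w^g=(w^t)^\eta$. As $D$ induces a group of order $3$ on $\langle u\rangle$, we get $\eta=1$ and $g\in D_2$. Then $gt^{-1}$ fixes $w$, and so does its $3$-part $t^{-1}$. Thus $t$ centralizes $W$, and
$$G=(P\rtimes D_3)\times A,\qquad A=W\rtimes D_2 .$$

For $s\in A$ the elements $us$ and $us^{-1}$ have the same normal closure, because $|A|$ is prime to $7$. Since $u$ is not conjugate to $u^{-1}$, the element $s$ is conjugate to $s^{-1}$. So the MP group $A$ is SMP. The converse follows from Proposition \ref{p:ex}(1) and Lemma \ref{l:known}(4).

Finally let $|G|$ be odd. If $R=1$, then $G$ is a $3$-group. Otherwise every $R_i$ is as in the last row of the table, so (2) applies. Then $A=1$, since no nontrivial element of a group of odd order is conjugate to its inverse.
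\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dl}]
By Theorem \ref{main2} the group $R$ is metabelian, which gives the first inequality. Equality holds for the group in Proposition \ref{p:ex}(2), which has derived length $3$.

If $G$ has no quotient of order $3$, then $G=V\rtimes D$ is standard. It embeds in the direct product of $G/V\cong D$ and $G/C_D(V)\cong V\rtimes\varphi_I(D)$. The latter group has derived length at most $3$, because $K(I)$ is metabelian. This proves the second inequality.

The last assertion holds because $G/R\cong D_2\times D_3$, where both $D_2$ and $D_3$ are MP.
\end{proof}

\end{document}
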